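\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,mathtools,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\van}{\mathrm{van}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\tS}{\tilde S}
\newcommand{\tV}{\tilde V}
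\newcommand{\tVV}{\tilde{\mathcal V}}
\newcommand{\Hlim}{\mathrm{H}^m_{\lim}}
\newcommand{\Hprim}{\mathrm{H}^m_{\lim,\mathrm{prim}}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Det}{det}

\begin{document}

\title[Smoothings of secant cubics and determinantal hypersurfaces]
{Limiting Hodge structures of arbitrary smoothings of secant cubics and of determinantal pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The secant variety of a Severi variety $S$ is a cubic hypersurface singular along $S$. For $\dim S>2$, Lyu and Zheng computed the graded pieces of the limit mixed Hodge structure of a general pencil through this cubic. We treat every one-parameter smoothing, with integer coefficients and with extension data. Modulo one invariant Tate class, the limit is that of the relative cohomology of an explicit family of divisors in an affine bundle over $S$. When the leading term of the smoothing cuts a smooth divisor on $S$, this determines the monodromy and the whole nilpotent orbit. We also compute the graded limit of transversal pencils through the determinantal, Pfaffian and symmetric determinantal hypersurfaces of every degree, and through their transversal linear sections.
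\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a family of projective manifolds acquires a singular fiber, its Hodge structures converge to the \emph{limit mixed Hodge structure} of Schmid~\cite{Sch} and Steenbrink~\cite{Ste}. This limit controls the period map at the boundary of a moduli space. For cubic threefolds and fourfolds, the decisive degenerations are those to the secant varieties of the rational normal quartic and of the Veronese surface. Their limits were found by Collino~\cite{Col}, Hassett~\cite{Has} and Laza~\cite{Laz}, and they enter the descriptions of the moduli spaces in \cite{ACT,Laz,Loo}.

Besides the Veronese surface there are three \emph{Severi varieties} $S\subset\PP^{m+1}=\PP(J)$ \cite{Zak}:
\begin{equation}\label{eq:severi}
\PP^2\times\PP^2\subset\PP^8,\qquad \Gr(2,6)\subset\PP^{14},\qquad \mathbb{OP}^2\subset\PP^{26}.
\end{equation}
They have dimension $d=4,8,16$ and codimension $c=4,6,10$. The secant variety $X_0=\Sec(S)$ is a cubic $\{F=0\}$. Lyu and Zheng~\cite[Thm.~1.1]{LZ} considered a pencil $F+tG$, where $G$ is a smooth cubic transversal to $S$ and to $X_0\setminus S$. They proved that $\Gr^W_m\Hlim$ is a Tate twist of $\HH^{d-1}(V,\QQ)$, where $V=S\cap\{G=0\}$, and that the only other graded pieces are lines in weights $m\pm1$. Lyu and Pan~\cite{LP} have since treated general pencils through the general hyperplane sections of these cubics.

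These results concern general pencils, graded pieces, and degree three. The purpose of this paper is to go beyond each of the three restrictions.

Let $X_t$ be any holomorphic family of cubics with central fiber $\Sec(S)$ which is smooth for small $t\ne0$. After a projective transformation depending on $t$, its equation is
\begin{equation}\label{eq:smoothing}
F+t^\nu G_t=0,\qquad \nu\ge1,\quad G_0|_S\neq0.
\end{equation}
We call $\nu$ the \emph{order} and $V=S\cap\{G_0=0\}$ the \emph{leading divisor}. This divisor may be singular, reducible or non-reduced. Let $p\colon\tS\to S$ be the affine bundle of pairs $(x,\Lambda)$, where $\Lambda\subset J$ is a complement to the affine tangent space of $S$ at $x$. The section $X_0\cap\PP(x\oplus\Lambda)$ has a node at $x$. The pairs for which this node survives in $X_t$ form a deformation $\tV_t$ of $p^{-1}(V)$; see \S\ref{ss:divisor} for the precise definition.

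\begin{theorem}[cf.\ Theorem~\ref{thm:all}]\label{intro:all}
For every smoothing of $\Sec(S)$, with $S$ as in \eqref{eq:severi}, there is a monodromy equivariant exact sequence of integral mixed Hodge structures
\[
0\to\ZZ\delta\to\Hlim\to\HH^d_{\lim}(\tS,\tV_t)(-\tfrac c2)\to0,
\]
where $\delta$ is an indivisible invariant class of weight $m-1$. It induces an isomorphism $\delta^\perp/\ZZ\delta\cong\HH^{d-1}_{\lim}(\tV_t)(-\frac c2)$. In particular, no smoothing has finite monodromy.
\end{theorem}

The primitive part of $\HH^d(S,\ZZ)$ is generated by a class $\zeta$ with $\zeta^2=3$. When $V$ is smooth, this class supplies the information missing from the graded pieces.

\begin{theorem}[cf.\ Theorem~\ref{thm:smooth}]\label{intro:smooth}
If the leading divisor $V$ is smooth, then
\[
\Hlim/\ZZ\delta\cong\HH^d(S,V;\ZZ)(-\tfrac c2),\qquad
T(\alpha)=\alpha\pm3\nu\langle\alpha,\delta\rangle\delta ,
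\]
where $T$ is the monodromy. The polarized integral nilpotent orbit is determined by $\nu$ and $(S,V)$. The extension class of $\Hlim/\ZZ\delta$ is the Abel--Jacobi invariant of $\zeta|_V$, and it has infinite order for very general $V$.
\end{theorem}

Singular leading divisors give many more limits. The limit of every degenerating family in $|\OO_S(3)|$ occurs as $\Hlim/\ZZ\delta$ (Corollary~\ref{cor:singular}). On the other hand, $\tV_t$ cannot always be replaced by a smoothing of $V$ inside $S$ (Example~\ref{ex:nodes}).

The three cubics are the determinant, the Pfaffian and the octonionic determinant of degree three. The theorem of Lyu and Zheng has the following form in higher degree. Here $K\{\ell\}$ denotes the sum of the Tate twists of $K$ of weights $m-\ell+1,m-\ell+3,\dots,m+\ell-1$, on which the monodromy logarithm $N$ acts with Jordan blocks of size $\ell$.

\begin{theorem}[cf.\ Theorem~\ref{thm:det} and Corollary~\ref{cor:det}]\label{intro:det}
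Let $F$ be the generic determinant or Pfaffian of degree $r\ge3$. Let $\{G=0\}$ be a smooth hypersurface of degree $r$ transversal to the rank strata, and let $V_k$ be its locus of corank at least $k$. Then the pencil $F+tG$ has unipotent monodromy, and
\[
\Gr^W\Hprim\cong\QQ\{r-1\}\oplus\bigoplus_{k=2}^{r-1}\IH_{\van}(V_k)\{k-1\},
\]
where $\IH_{\van}$ is the vanishing part of the middle intersection cohomology. The index of nilpotence of $N$ is $r-1$, and no smoothing of $\{F=0\}$ has a smaller index.
\end{theorem}

For Pfaffians, the corank is half the usual one. Theorem~\ref{thm:det} also covers symmetric determinants and all transversal linear sections. Thus the degenerations of \cite{Col,Has,Laz,LZ,LP} are cases of one formula.

Two questions are left open. For singular $V$, Theorem~\ref{intro:all} gives $\Hlim/\ZZ\delta$ and, by duality, $\delta^\perp$. We do not compute the parameter in $\mathrm{Ext}^1(\ZZ(-1),\ZZ)=\CC^*$ which glues them; for smooth $V$ it is absorbed by the choice of the coordinate $t$. In degree $r>3$, we compute only the graded pieces, and only for transversal pencils.

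The proofs use vanishing cycles instead of semistable reduction, in the spirit of Dimca--Saito~\cite{DS} and Kerr--Laza~\cite{KL}. The bundle $\tS$ is an instance of Jouanolou's device~\cite{Jou}; it makes the Morse lemma available globally along $S$. The non-torsion statement in Theorem~\ref{intro:smooth} is Griffiths' argument~\cite{Gri}. Proposition~\ref{prop:general} extends to arbitrary reduced hypersurfaces a formula proved in \cite[Cor.~5]{DS} for normal crossings, and we borrow their use of Euler characteristics. The local facts on determinants in Lemma~\ref{lem:local} come from \cite{BG,PR,LR,LY}.

Section~\ref{sec:hodge} fixes conventions. Section~\ref{sec:cubic} proves Theorems~\ref{intro:all} and~\ref{intro:smooth}, using a computation on quadric fibrations which is carried out in Section~\ref{sec:quadric}. Section~\ref{sec:det} treats determinantal hypersurfaces.

\section{Degeneration of Hodge structures}\label{sec:hodge}

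\subsection{Limit mixed Hodge structures}\label{ss:limit}
Let $\XX\to\Delta$ be a smoothing of a hypersurface $X_0\subset\PP^{m+1}$. We write $\Hlim$ for the limit mixed Hodge structure on $\HH^m(X_t,\ZZ)$, $\langle\,,\rangle$ for the intersection form, $T$ for the monodromy, and $N$ for the logarithm of its unipotent part. The weight filtration $W$ is the monodromy filtration of $N$ centered at $m$. If $T$ is unipotent, rescaling $t$ moves the Hodge filtration $F_\infty$ through the \emph{nilpotent orbit} $\exp(\CC N)F_\infty$.

Consider a polarized variation of Hodge structure on $(\Delta^*)^a\times\Delta^b$. By the nilpotent orbit theorem~\cite{Sch}, its limit along an arc depends only on the center of the arc and on the leading terms of its first $a$ coordinates. Apply this to a log resolution of the discriminant in the space of hypersurfaces. It follows that $\Hlim$ and $T$ do not change when the equation of $\XX$ is replaced by a Taylor polynomial in $t$ of high order. We therefore assume that all smoothings are polynomial in $t$.

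\subsection{Nearby and vanishing cycles}\label{ss:saito}
We use Saito's algebraic mixed Hodge modules \cite{Sai88,Sai90}. All functors are derived. A statement about complexes with integer coefficients is meant to include its rational version in the derived category of mixed Hodge modules.

The functors $\psi_t$ and $\varphi_t$ are not shifted. They commute with proper direct images and smooth inverse images. There are maps $\can\colon\psi_t\to\varphi_t$ and $\var\colon\varphi_t\to\psi_t$ of the underlying complexes with $\var\circ\can=T-1$, and an exact sequence of mixed Hodge structures
\begin{equation}\label{eq:van}
\cdots\to\HH^i(X_0)\xrightarrow{\mathrm{sp}}\HH^i_{\lim}\xrightarrow{\can}\HH^i(X_0,\varphi_t\ZZ_\XX)\to\HH^{i+1}(X_0)\to\cdots .
\end{equation}

Let $f$ be a nonconstant function on a smooth variety $Y$ of dimension $n$, and put $\Psi=\psi_f\QQ_Y[n-1]$. Let $\Psi_\lambda$ be its generalized eigenspaces. We recall two facts from \cite[\S5.1]{Sai88} and \cite[(2.11.10)]{Sai90}.
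\begin{enumerate}
\item[(S1)] The weight filtration of $\Psi$ is the monodromy filtration centered at $n-1$. The kernel of $N$ on $\Psi_1$ is $\QQ_{f^{-1}(0)}[n-1]$, and the quotient of $\Psi$ by this kernel is $\varphi_f\QQ_Y[n-1]$.
\item[(S2)] Let $u$ be the inclusion of $\{f\neq0\}$, and let $\mathcal K_\lambda$ be the pullback by $f$ of the rank one local system on $\CC^*$ with monodromy $\lambda^{-1}$. For $j\geq1$, the $N$-primitive part of $\Gr^W\Psi_\lambda$ which generates the Jordan blocks of size $j$ is a Tate twist of $\Gr^W_{n+j}u_*\mathcal K_\lambda[n]$.
\end{enumerate}

\section{Smoothings of secant cubic hypersurfaces}\label{sec:cubic}

In this section and the next, $S\subset\PP(J)$ is one of the varieties \eqref{eq:severi} and $X_0=\{F=0\}$ is its secant variety. Thus $d$ and $c$ are even, and $m=d+c-1$ is odd. Cohomology has integer coefficients unless otherwise stated.

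\subsection{Severi varieties and their secant cubics}
We use the following standard facts; see \cite{Zak} and \cite[\S3]{LZ}. The partial derivatives of $F$ generate the ideal of $S$, and the Hessian of $F$ is nondegenerate on the normal bundle of $S$. The variety $S$ is simply connected and has no odd cohomology. The kernel of multiplication by the hyperplane class on $\HH^d(S)$ is generated, in the three cases, by
\[
\zeta=H_1^2-H_1H_2+H_2^2,\qquad \sigma_4-\sigma_{3,1}+\sigma_{2,2},\qquad \sigma_8-\sigma_8'+\sigma_8''.
\]
In the last two cases the three Schubert classes are orthonormal; see \cite{IM} for $\mathbb{OP}^2$. Hence $\zeta^2=3$ in every case.

The tangent space at $F$ to the orbit $GL(J)\cdot F$ is the space of cubic forms vanishing on $S$. Let $\mathcal N$ be a complement to it. The map $GL(J)\times\mathcal N\to\Sym^3J^*$, $(\gamma,G)\mapsto\gamma\cdot(F+G)$, is a submersion at $(1,0)$. Lifting an arc through it, we bring any smoothing to the form \eqref{eq:smoothing}. From now on we allow any smoothing of that form, whether or not $G_t\in\mathcal N$.

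\begin{lemma}\label{lem:X0}
We have $\HH^m(X_0)\cong\ZZ$, and the restriction $\HH^{m+1}(\PP(J))\to\HH^{m+1}(X_0)$ is bijective.
\end{lemma}

\begin{proof}
The complement $Y=\PP(J)\setminus X_0$ is the free quotient by $\mu_3$ of $\{F=1\}$. The latter is $SL_3$, $SL_6/Sp_6$ or $E_6/F_4$, and is simply connected. As a quotient of reductive groups, $Y$ retracts onto its compact form. This is a closed manifold of real dimension $m+1$ with fundamental group $\ZZ/3$, so it is orientable. Therefore
\[
\HH^{m+1}_c(Y)=\HH_{m+1}(Y)=\ZZ,\qquad \HH^{m+2}_c(Y)=\HH_m(Y)=\HH^1(Y)=0 .
\]
We obtain an exact sequence
\[
0\to\HH^m(X_0)\to\ZZ\to\HH^{m+1}(\PP(J))\to\HH^{m+1}(X_0)\to0 .
\]
The restriction map in it is injective because $X_0$ has positive degree.
\end{proof}

\subsection{The divisor of persistent nodes}\label{ss:divisor}
The fibers of $p\colon\tS\to S$ are affine spaces. Hence $p^*$ is fully faithful on constructible complexes and preserves their cohomology. Let $E$ be the vector bundle of rank $c$ on $\tS$ with fiber $\Hom(x,\Lambda)$. For a cubic form $C$ and $y\in E$, we write $C(x+y)$ for the cubic form $v\mapsto C(v+y(v))$ on the line $x$. This is an element of $p^*\OO_S(3)$. We have
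\[
F(x+y)=q(y)+F(y),
\]
where $q$ is a nondegenerate quadratic form on $E$ with values in $p^*\OO_S(3)$.

Let $P=\mathbb A^1\times\Sym^3J^*$. For $(s,G)\in P$, put
\[
X_{s,G}=\{F+sG=0\},\qquad V_G=S\cap\{G=0\}.
\]
Consider the locus in $E\times P$ where $y$ is a nondegenerate critical point of the function $y\mapsto(F+sG)(x+y)$. It is \'etale over $\tS\times P$. Its part over $s=0$ contains the zero section as an open and closed subset. Delete the rest of that part, and call the result $\BB$. Then $\BB\to\tS\times P$ is \'etale, and it is an isomorphism over $s=0$.

On $\BB$ the vector $y$ is divisible by $s$. So the critical value has the form
\begin{equation}\label{eq:g}
(F+sG)(x+y)=s\,g,\qquad g\equiv G(x)\pmod s .
\end{equation}
Let $\tVV=\{g=0\}$, and let $j\colon\BB\setminus\tVV\to\BB$ be the inclusion.

Given a smoothing \eqref{eq:smoothing}, we pull these objects back by $t\mapsto(t^\nu,G_t)$ and keep their names. The central fiber of $\BB$ is then $\tS$, and that of $\tVV$ is $p^{-1}(V)$. We define mixed Hodge structures
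\[
\HH^i_{\lim}(\tV_t)=\HH^i(p^{-1}(V),\psi_t\ZZ_{\tVV}),\qquad
\HH^i_{\lim}(\tS,\tV_t)=\HH^i(\tS,\psi_tj_!\ZZ).
\]
Since $\psi_t\ZZ_\BB=\ZZ_{\tS}$ and $\HH^{d-1}(S)=0$, there is an exact sequence
\begin{equation}\label{eq:pair}
0\to\HH^{d-1}_{\lim}(\tV_t)\to\HH^d_{\lim}(\tS,\tV_t)\to\HH^d(S).
\end{equation}
The next two statements are proved in Section~\ref{sec:quadric}.

\begin{proposition}\label{prop:key}
For every smoothing \eqref{eq:smoothing}, the complex $\varphi_t\ZZ_\XX$ is supported on $S$, and there is a monodromy equivariant isomorphism
\[
p^*\varphi_t\ZZ_\XX\cong\psi_t(j_!\ZZ)(-\tfrac c2)[1-c].
\]
The same holds over an open subset of $S$ if $\tS$ is replaced by the image of a section of $p$.
\end{proposition}

As $m+1-c=d$, the map $\can$ becomes a morphism
\[
\theta\colon\Hlim\to\HH^d_{\lim}(\tS,\tV_t)(-\tfrac c2).
\]
Let $\rho\colon\Hlim\to\HH^d(S)$ be its composition with the last map of \eqref{eq:pair}.

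\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item Let $\Omega$ be the connected set of smooth cubics in a small ball around $F$. There are morphisms of local systems on $\Omega$ which restrict to $\mathrm{sp}$ and $\rho$ on every smoothing.
\item Suppose that $V_{G_0}$ is a smooth divisor. For $(s,G)$ near $(0,G_0)$ with $s\neq0$, the cubic $X_{s,G}$ is smooth. Moreover, $\theta$ extends to a morphism of local systems $\HH^m(X_{s,G})\to\HH^d(S,V_G)$ over these points.
\end{enumerate}
\end{lemma}

\subsection{Main statements}
Let $\delta\in\Hlim$ be the image of a generator of $\HH^m(X_0)$.

\begin{theorem}\label{thm:all}
For every smoothing \eqref{eq:smoothing}, the class $\delta$ is indivisible and spans a copy of $\ZZ(-\frac{m-1}2)$. The map $\theta$ induces monodromy equivariant isomorphisms of integral mixed Hodge structures
\[
\Hlim/\ZZ\delta\cong\HH^d_{\lim}(\tS,\tV_t)(-\tfrac c2),\qquad
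\delta^\perp/\ZZ\delta\cong\HH^{d-1}_{\lim}(\tV_t)(-\tfrac c2).
\]
Moreover $N\neq0$, and $\rho(\alpha)=\langle\alpha,\delta\rangle\zeta$ for a suitable sign of $\delta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:X0}, specialization is injective in degree $m+1$. So \eqref{eq:van} and Proposition~\ref{prop:key} give an exact sequence
\begin{equation}\label{eq:main}
\HH^{d-1}_{\lim}(\tS,\tV_t)(-\tfrac c2)\to\HH^m(X_0)\to\Hlim\xrightarrow{\theta}\HH^d_{\lim}(\tS,\tV_t)(-\tfrac c2)\to0 .
\end{equation}

Suppose first that $V$ is smooth. Then $\tVV$ is smooth over the $t$-line along its central fiber. Hence $\HH^i_{\lim}(\tS,\tV_t)=\HH^i(S,V)$. Since $S\setminus V$ is a smooth affine variety of dimension $d$, the group $\HH^{d-1}(S,V)$ vanishes and $\HH^d(S,V)$ is torsion free. So $\delta$ is nonzero and indivisible. By the Lefschetz theorem, the Gysin map $\HH^d(V)\to\HH^{d+2}(S)$ is bijective. Therefore \eqref{eq:pair} becomes
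\begin{equation}\label{eq:SV}
0\to\HH^{d-1}(V)\to\HH^d(S,V)\to\ZZ\zeta\to0 .
\end{equation}
Thus $\Hlim/\ZZ\delta$ has weights $m$ and $m+1$, the latter with multiplicity one. The weights of $\Hlim$ are symmetric about $m$, so $\delta$ has weight $m-1$ and spans $W_{m-1}$. It follows that $\ker\rho=W_m=\delta^\perp$. The intersection form is unimodular and $\rho$ has image $\ZZ\zeta$. Hence $\rho=\pm\langle\,\cdot\,,\delta\rangle\zeta$.

Now let $V$ be arbitrary. By Lemma~\ref{lem:flat}(1), the indivisibility of $\delta$ and the formula for $\rho$ carry over from the previous case. The Hodge structure of $\HH^m(X_0)$ does not depend on the smoothing. The two isomorphisms now follow from \eqref{eq:main} and \eqref{eq:pair}. Finally $N\ne0$, because $W_{m-1}\ne0$.
\end{proof}

\begin{theorem}\label{thm:smooth}
Suppose that the leading divisor $V$ is smooth.
\begin{enumerate}
\item We have $\Hlim/\ZZ\delta\cong\HH^d(S,V)(-\frac c2)$. The induced isomorphism $\delta^\perp/\ZZ\delta\cong\HH^{d-1}(V)(-\frac c2)$ preserves the intersection forms up to sign.
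\item The monodromy is $T(\alpha)=\alpha\pm3\nu\langle\alpha,\delta\rangle\delta$.
\item The lattice $\Hlim$, with its intersection form, monodromy and nilpotent orbit, is determined up to isomorphism by $\nu$, the extension \eqref{eq:SV} and the intersection form of $V$.
\item Up to sign, the class of \eqref{eq:SV} is the Abel--Jacobi invariant of $\zeta|_V$. It has infinite order for very general $V$.
\end{enumerate}
\end{theorem}

The signs in (1) and (2) depend only on $S$, since they are fixed by the positivity of the polarizations.

\begin{proof}
(1) The isomorphisms were obtained above. Transport the form of $\delta^\perp/\ZZ\delta$ to $\HH^{d-1}(V)$. By Lemma~\ref{lem:flat}(2), the result is invariant under the monodromy of the family of all smooth divisors $V_G$. Since $\HH^{d-1}(S)=0$, all of $\HH^{d-1}(V,\CC)$ is vanishing cohomology, and this monodromy representation is irreducible \cite[\S3.2]{Voi}. By Schur's lemma, the transported form is a multiple of the intersection form of $V$. Both forms are unimodular, so the factor is $\pm1$.

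(2) We use rational coefficients and ignore Tate twists. The perverse sheaf $\Psi=\psi_t\QQ_\XX[m]$ is self-dual, and its duality induces $\langle\,,\rangle$. Let $\iota\colon S\setminus V\to X_0$ be the inclusion. Proposition~\ref{prop:key} gives $\varphi_t\QQ_\XX[m]=\iota_!\QQ[d]$. We thus have two morphisms
\[
\var\colon\iota_!\QQ[d]\to\Psi,\qquad \can^\vee\colon\iota_*\QQ[d]\to\Psi ,
\]
the second being the Verdier dual of $\can$.

Near a point of $S\setminus V$ the section $g$ is a unit. By the Morse lemma, the family is there the product of a manifold with $\{z_1^2+\dots+z_c^2=t^\nu\}$. The Picard--Lefschetz formula for this node says that $\var=\pm\nu\,\can^\vee$ near the point. Morphisms of perverse sheaves form a sheaf, and $S\setminus V$ is connected. So this equality holds on all of $X_0\setminus V$, with one sign.

By adjunction, a morphism with source $\iota_!\QQ[d]$ is determined by its restriction to $X_0\setminus V$. Hence $\var$ is the composition of the natural map $\iota_!\QQ[d]\to\iota_*\QQ[d]$ with $\pm\nu\,\can^\vee$. Taking cohomology, we find
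\[
\langle(T-1)\alpha,\beta\rangle=\pm\nu\int_{S\setminus V}\theta(\alpha)\cup\theta(\beta)
=\pm\nu\int_S\rho(\alpha)\cup\rho(\beta)
=\pm3\nu\langle\alpha,\delta\rangle\langle\beta,\delta\rangle .
\]

(3) Write $H$ for the lattice. Choose $\gamma\in H$ with $\langle\gamma,\delta\rangle=1$. Then $H$ is the orthogonal sum of $\ZZ\gamma\oplus\ZZ\delta$ and a copy of $\delta^\perp/\ZZ\delta$. Let $H'$ come from a second smoothing with isomorphic data. The given isomorphism $H/\ZZ\delta\to H'/\ZZ\delta'$ lifts to an isometry $H\to H'$: send $\delta$ to $\delta'$, send $\gamma$ to any lift of its image, and identify the orthogonal complements by (1). By (2), this isometry commutes with $T$.

It remains to recover $F_\infty$ from its image in $H_\CC/\CC\delta$. For $i\le\frac{m-1}2$, the space $F^i_\infty$ contains $\delta$, so it is determined. So is $F_\infty^{m+1-i}=(F^i_\infty)^\perp$. The remaining step $F_\infty^{(m+1)/2}$ is a Lagrangian which does not contain $\delta$, and it is a hyperplane in the known space $C=F_\infty^{(m+1)/2}+\CC\delta$. Such Lagrangians correspond to the lines other than $\CC\delta$ in the symplectic plane $C/C^\perp$. By (2), they form one orbit of $\exp(\CC N)$.

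(4) The class of \eqref{eq:SV} is the obstruction to lifting $\zeta$ to the Deligne cohomology of the pair $(S,V)$. This is the restriction to $V$ of the Deligne class of $\zeta$, that is, the Abel--Jacobi invariant of $\zeta|_V$.

For the last assertion we follow Griffiths~\cite{Gri}. The class is torsion exactly when $\zeta$ lifts to a Hodge class in $\HH^d(S,V;\QQ)$, and such a lift is unique for reasons of weight. Locally there are countably many flat rational lifts, and each is a Hodge class on an analytic subset of the parameter space. If one of these subsets is not proper, analytic continuation and uniqueness give a monodromy invariant lift $\alpha$.

Take a Lefschetz pencil in $|\OO_S(3)|$. Its thimbles $\Delta_i$ generate $\HH_d(S,V)$, and its local monodromies send $\alpha$ to $\alpha\pm\alpha(\Delta_i)\,\partial\Delta_i$. The vanishing cycles $\partial\Delta_i$ are conjugate up to sign and span $\HH^{d-1}(V,\QQ)$. This space has dimension $b_m(X_t)-2>0$, so they are nonzero. Hence $\alpha(\Delta_i)=0$ for all $i$, and $\alpha=0$. This is a contradiction.
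\end{proof}

\subsection{Singular leading divisors}

\begin{corollary}\label{cor:singular}
\begin{enumerate}
\item Suppose that $V$ has isolated singularities. For a singular point $x$, let $M_x$ be the Milnor fiber of the smoothing of $(V,x)$ obtained by restricting $g$ to a local section of $p$. There is an exact sequence of mixed Hodge structures
\[
0\to\HH^{d-1}(V)\to(\delta^\perp/\ZZ\delta)(\tfrac c2)\to\bigoplus_x\HH^{d-1}(M_x)\to\HH^d(V).
\]
\item Let $G_t$ be a polynomial family with $G_0|_S\neq0$, such that $V_t=V_{G_t}$ is smooth for small $t\neq0$. For all large $\nu$, the family $F+t^\nu G_t$ is a smoothing, and $(\Hlim/\ZZ\delta)(\frac c2)$ is the limit mixed Hodge structure of $\HH^d(S,V_t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) On $p^{-1}(V)$ we have $\varphi_t\ZZ_{\tVV}=\psi_t(j_!\ZZ)[1]$. By Proposition~\ref{prop:key}, this complex is pulled back from $V$. By the last assertion of that proposition, the complex on $V$ is $\bigoplus_x\HH^{d-1}(M_x)[1-d]$. Now apply the vanishing cycle sequence of $\tVV$ and Theorem~\ref{thm:all}.

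(2) Let $D(s,G)$ be the discriminant of $F+sG$, divided by the largest power of $s$ which divides it on $P$. If $V_G$ is smooth, then $D(0,G)\neq0$. Otherwise, by Lemma~\ref{lem:flat}(2), the hypersurface $D=0$ would locally coincide with $s=0$.

Let $\nu_0$ be the order of $D(0,G_t)$ at $t=0$. Then $D(ut^{\nu_0},G_t)$ is $t^{\nu_0}$ times a unit near $u=t=0$. So the cubics $F+ut^{\nu_0}G_t$ define a variation of Hodge structure on $(\Delta^*)^2$.

For $\nu>\nu_0$, its limit along the arc $u=t^{\nu-\nu_0}$ is its limit at the origin. This is also the iterated limit, first as $u\to0$ and then as $t\to0$. For the Hodge filtration this is the nilpotent orbit theorem, and for the weight filtration it is the theorem of Cattani and Kaplan~\cite{CK} on relative monodromy filtrations. By Theorem~\ref{thm:smooth} and Lemma~\ref{lem:flat}(2), the first limit, taken modulo $\delta$, is the variation $\HH^d(S,V_t)(-\frac c2)$.
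\end{proof}

One might expect every limit to come from a smoothing of the leading divisor in $S$. This is false.

\begin{example}\label{ex:nodes}
Let $S=\PP^2\times\PP^2$. Write a matrix as a triple of columns $(u,v,w)$, so that $F=\det(u,v,w)$. Let $\Pi\subset S$ be the plane $v=w=0$. Take general ternary cubics $A,B$ and a general cubic form $G'$ vanishing to order two on $\Pi$. Put
\[
G_0=dA_u(v)+dB_u(w)+G' .
\]
Then $V=V_{G_0}$ is a general divisor containing $\Pi$. Its singularities are nine nodes $x_i=(u_i,0,0)$, where $A(u_i)=B(u_i)=0$.

The proper transform of $V$ in $\mathrm{Bl}_\Pi S=\PP^2\times\mathbb F_1$ is a small resolution and an ample divisor. By the Lefschetz theorem, its second homology is free and the nine exceptional curves have the same nonzero class. Let $\delta_1,\dots,\delta_9$ be the vanishing cycles on a nearby smooth $V_G$, suitably oriented. The vanishing cycle sequence then shows that $\alpha\mapsto(\langle\alpha,\delta_i\rangle)_i$ maps $\HH^3(V_G)$ onto $\{n\in\ZZ^9:\sum n_i=0\}$. In particular $\sum\delta_i=0$.

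Restrict $g$ to a local section of $p$, and let $\epsilon_i(s,G)$ be its critical value near $x_i$. Near $(0,G_0)$, the singular cubics $X_{s,G}$ are given by $s\prod\epsilon_i=0$. We claim that the $d\epsilon_i$ are independent.

Define $\kappa_i\neq0$ by $dA\wedge dB=\kappa_i\det(u_i,\cdot,\cdot)$ at $u_i$. The function $\det(u_i,v,w)+s\,dA(v)+s\,dB(w)$ on $(\CC^3/u_i)^2$ has critical value $-s^2\kappa_i$, and $G'$ only contributes terms of order $s^3$. Hence
\[
d\epsilon_i(\dot s,\dot G)=\dot G(x_i)-\kappa_i\dot s .
\]
The nine points impose eight conditions on plane cubics. By the Euler--Jacobi formula, the vectors $(\dot G(x_i))_i$ fill the hyperplane $\sum z_i/\kappa_i=0$. The vector $(\kappa_i)_i$ is not in this hyperplane, which proves the claim.

By Theorem~\ref{thm:smooth}, the local system $\delta^\perp/\ZZ\delta$ extends across $s=0$ to the complement of $\prod\epsilon_i=0$. On $s=0$ it is $\HH^3(V_G)$. A meridian of $\epsilon_i=0$ can be chosen inside $s=0$, so it acts by the transvection in $\delta_i$. Along an arc through $(0,G_0)$ on which $\epsilon_i$ has order $a_i$, we get
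\[
|\langle(T-1)\alpha,\alpha\rangle|=\sum a_i\langle\alpha,\delta_i\rangle^2,\qquad \alpha\in\delta^\perp/\ZZ\delta .
\]
The least nonzero value of this form is the sum of the two smallest $a_i$.

On $s=0$, the period of the holomorphic three-form over $\delta_i$ is a unit times $\epsilon_i$. These periods add up to zero, so the two smallest $a_i$ are equal. Thus the least value is even for every smoothing of $V$ in $S$. By the claim, there is an arc with $(a_i)=(1,2,\dots,2)$. It is not contained in $s=0$, so it is a smoothing of $\Sec(S)$ with leading divisor $V$. For this smoothing the least value is $3$.
\end{example}

\section{Vanishing cycles of quadric fibrations}\label{sec:quadric}

We prove Proposition~\ref{prop:key} and Lemma~\ref{lem:flat}. The next two lemmas hold over $P$, and also after pullback to a smoothing.

Let $e\colon E\to\PP(J)$ be the map $y\mapsto[x+y]$. It restricts to $p$ on the zero section. It is smooth along the zero section, because $\Lambda$ is transversal to $S$. Let $\XX'$ be the inverse image under $e$ of the family of cubics. Consider also the affine quadric fibration
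\[
\pi\colon\cQ=\{q(z)+sg=0\}\subset E\times_{\tS}\BB\longrightarrow\BB .
\]
Both $\XX'$ and $\cQ$ contain a copy $\Sigma$ of the zero section over $s=0$.

\begin{lemma}\label{lem:morse}
The families $\XX'$ and $\cQ$ have a common \'etale neighborhood of $\Sigma$ over the base.
\end{lemma}

\begin{proof}
Let $y_0$ be the tautological critical point on $\BB$. The substitution $y=y_0+z$ defines an \'etale map $E\times_{\tS}\BB\to E\times P$. By \eqref{eq:g} and Taylor's formula,
\[
(F+sG)(x+y_0+z)=sg+f_2(z,z)+f_3(z,z,z)
\]
with symmetric multilinear forms $f_2$ and $f_3$. Define an endomorphism $A$ of $E$, depending on $z$ and on the point of $\BB$, by
\[
q(Av,v')=f_2(v,v')+f_3(z,v,v') .
\]
It is self-adjoint for $q$, and it is the identity on $\Sigma$. The squaring map on self-adjoint endomorphisms is \'etale at the identity. So on an \'etale neighborhood of $\Sigma$ we have $A=R^2$, with $R$ self-adjoint and equal to the identity on $\Sigma$. The equation becomes $sg+q(Rz)=0$, and $z\mapsto Rz$ is \'etale along $\Sigma$.
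\end{proof}

\begin{lemma}\label{lem:quadric}
Let $j'$ be the inclusion of $\{sg\neq0\}$ in $\BB$. There is a distinguished triangle
\begin{equation}\label{eq:triangle}
\ZZ_\BB\to\pi_*\ZZ_\cQ\to j'_!\ZZ(-\tfrac c2)[1-c]\xrightarrow{+1}.
\end{equation}
Along a smoothing, $\varphi_t\pi_*\ZZ_\cQ=\pi_*\varphi_t\ZZ_\cQ$.
\end{lemma}

\begin{proof}
Compactify $\cQ$ to the projective quadric fibration $\{q(z)+sg\,z_0^2=0\}$. Its boundary is the smooth quadric bundle $\cQ_\infty=\{q=0\}\subset\PP(E)$. Near the boundary the compactification is smooth over $\BB$, so the pair is locally a product there. Hence $\pi_*\ZZ_\cQ$ commutes with base change and with $\varphi_t$.

The fiber of $\pi$ over a point with $sg=0$ is a cone, hence contractible. Any other fiber $\cQ_b$ is homotopy equivalent to a sphere of dimension $c-1$. Since $c$ is even, the residue map gives
\[
\HH^{c-1}(\cQ_b,\QQ)\cong\HH^{c-2}_{\mathrm{prim}}(\cQ_{\infty,b},\QQ)(-1)\cong\QQ(-\tfrac c2).
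\]
So the cone of $\ZZ_\BB\to\pi_*\ZZ_\cQ$ is the extension by zero of a rank one variation of weight $c$, placed in degree $c-1$. The bundle $\cQ_\infty$ is pulled back from $S$, since $q$ is the Hessian of $F$ on the normal bundle. As $S$ is simply connected, the variation is constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The family $\XX$ is smooth over the $t$-line along $X_0\setminus S$. This gives the assertion on the support. Likewise $\varphi_t\ZZ_\cQ$ is supported on $\Sigma\cong\tS$. By smooth base change and the two lemmas,
\[
p^*\varphi_t\ZZ_\XX=(\varphi_t\ZZ_{\XX'})|_\Sigma=(\varphi_t\ZZ_\cQ)|_\Sigma=\varphi_t\pi_*\ZZ_\cQ .
\]
Apply $\varphi_t$ to \eqref{eq:triangle}. We have $\varphi_t\ZZ_\BB=0$, because $\BB$ is smooth over the $t$-line. The sheaf $j'_!\ZZ$ vanishes on the central fiber and agrees with $j_!\ZZ$ elsewhere. Therefore $\varphi_tj'_!\ZZ=\psi_tj_!\ZZ$, which gives the isomorphism. Over a local section of $p$ the map $e$ is \'etale along the zero section, and the same proof applies.
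\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
(1) The total space of the family of cubics over a small ball around $F$ has the same cohomology as $X_0$. Restriction to the fibers gives $\mathrm{sp}$.

A Hermitian metric on $J$ gives a $C^\infty$ section $\sigma$ of $p$, by taking orthogonal complements. The map $e$ identifies a small closed disc bundle in $\sigma^*E$ with a tubular neighborhood $\mathcal T\to S$ of $S$.

Let $X$ be a cubic close to $X_0$. Let $V(X)\subset S$ be the zero set of the critical value of its equation on the discs. The fibers of $X\cap\mathcal T\to S$ are contractible over $V(X)$, and are Milnor fibers of a node elsewhere. Integration over their vanishing spheres, oriented as in Lemma~\ref{lem:quadric}, gives maps
\[
\HH^m(X)\to\HH^m(X\cap\mathcal T)\to\HH^d(S,V(X))\to\HH^d(S).
\]
By proper base change, these are the stalks of morphisms of sheaves on the ball. The second arrow of \eqref{eq:triangle} is integration over the same spheres. So along any smoothing the composition is $\rho$.

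(2) Use a local holomorphic section of $p$. By Lemma~\ref{lem:morse}, $X_{s,G}$ has the equation $q(z)+sg=0$ near a point of $S$. For $s\ne0$ it is smooth exactly when the divisor $g=0$ is smooth. By \eqref{eq:g}, this holds for $(s,G)$ near $(0,G_0)$. For the same reason, the sets $\{g\circ\sigma=0\}$ form a $C^\infty$ family of submanifolds of $S$, which is $V_G$ for $s=0$. Hence $\HH^d(S,V(X_{s,G}))=\HH^d(S,V_G)$ as local systems, and the first two maps above give $\theta$.
\end{proof}

\section{Degenerations to determinantal hypersurfaces}\label{sec:det}

In this section the coefficients are rational and $n=m+1\geq2$.

\subsection{Transversal pencils}
We work in the Grothendieck group of graded-polarizable mixed Hodge structures. It is free on the simple polarizable pure Hodge structures. Put $\LL=\QQ(-1)$ and $L_j=1+\LL+\dots+\LL^{j-1}$, with $L_0=0$.

Let $H$ be the generalized eigenspace of $T$ on $\Hprim$ for the eigenvalue $1$ or $-1$. Put $K_\ell=\Gr^W_{n-\ell}\ker(N|_H)$. The Lefschetz decomposition for $N$ reads
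\begin{equation}\label{eq:blocks}
\Gr^WH=\bigoplus_{\ell\ge1}K_\ell\{\ell\},\qquad\text{so that}\quad H=\sum_{\ell\geq1}L_\ell K_\ell .
\end{equation}
An expression $\sum L_\ell K_\ell$, with $K_\ell$ a virtual Hodge structure of weight $n-\ell$, is unique. This follows by descending induction on $\ell$, looking at the lowest weight.

Let $X_0=\{F=0\}\subset\PP^n$ be any reduced hypersurface. Let $B=\{G=0\}$ be a smooth hypersurface of the same degree, transversal to a Whitney stratification of $X_0$. Define pure Hodge modules on $\PP^n$ by
\[
M_0=\QQ_{\PP^n}[n],\qquad M_j=\Gr^W_{n-j}\bigl(\QQ_{X_0}[m]\bigr)\quad(j\ge1).
\]
For $M=M_j$ and $i\geq0$, let $P^{-i}(M)$ be the Lefschetz primitive part of $\HH^{-i}(\PP^n,M)$. Put
\[
\HH_{\van}(M)=\coker\bigl(\HH^{-1}(\PP^n,M)\to\HH^{-1}(B,M|_B)\bigr).
\]

\begin{proposition}\label{prop:general}
For the pencil $F+tG$ and the eigenvalue $1$, we have
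\[
K_\ell=\HH_{\van}(M_{\ell+1})(-1)+\sum_{j=0}^{\ell}(-1)^{\ell-j}P^{j-\ell}(M_j).
\]
\end{proposition}

\begin{proof}
Away from $B$, the total space is $U=\PP^n\setminus B$, and $t$ is the function $f=-F/G$. By transversality, $\varphi_t\QQ_\XX$ vanishes along $B\cap X_0$; see \cite[Prop.~5.1]{PP} and \cite{MPT}. In the determinantal case used below this is elementary. The local equation of $\XX$ is $h(y)+tx_1=0$ with $h$ homogeneous, and a weighted scaling contracts the Milnor fiber.

Thus $\varphi_t\QQ_\XX[m]$ is the extension by zero of $\Phi=\varphi_f\QQ_U[m]$. By (S1), the unipotent part of $\Phi$ has class $\sum_{j\geq1}\LL L_{j-1}M_j|_U$.

Write $\chi$ for the alternating sum of cohomology groups, and put $M'=M|_B[-1]$. This is a pure Hodge module by transversality, and $\chi_c(U,M)=\chi(M)+\chi(M')$. The non-primitive cohomology of $X_t$ has class $L_n$. So \eqref{eq:van} gives
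\[
H+(-1)^mL_n=\sum_{j\ge1}\bigl(L_j\,\chi(M_j)+\LL L_{j-1}\,\chi(M_j')\bigr).
\]
The hard and weak Lefschetz theorems give
\begin{align*}
\chi(M)&=\sum_{i\geq0}(-1)^iL_{i+1}P^{-i}(M),\\
\chi(M')&=\HH_{\van}(M)-\sum_{i\geq0}(-1)^iL_iP^{-i}(M).
\end{align*}
Using the identity $L_jL_{i+1}-\LL L_{j-1}L_i=L_{i+j}$, we obtain
\[
H=\sum_{j\geq1}L_{j-1}\HH_{\van}(M_j)(-1)+\sum_{i,j\geq0}(-1)^iL_{i+j}P^{-i}(M_j).
\]
Here the terms with $j=0$ add up to $(-1)^nL_n$. The coefficient of $L_\ell$ has weight $n-\ell$, so the uniqueness of \eqref{eq:blocks} proves the proposition.
\end{proof}

\subsection{Nearby cycles of determinants}
Let $J_r$ be one of the following spaces:
\begin{itemize}
\item symmetric $r\times r$ matrices ($a=1$);
\item all $r\times r$ matrices ($a=2$);
\item skew-symmetric $2r\times2r$ matrices ($a=4$);
\item complexified Hermitian octonionic $r\times r$ matrices, with $r\le3$ ($a=8$).
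\end{itemize}
Its dimension is $e_r=r+a\binom r2$. Let $\Det_r$ be the determinant, or the Pfaffian if $a=4$; it has degree $r$. Let $\hat Z_k\subset J_r$ be the locus of corank at least $k$, which has codimension $e_k$. Near a point of corank $k$, the Schur complement is a smooth map $y$ to $J_k$, and
\begin{equation}\label{eq:schur}
\Det_r=\mu\cdot\Det_k(y).
\end{equation}
Here the unit $\mu$ is a principal minor of degree $r-k$ in a suitable basis.

We put $k_0=0$ and, for $j\geq1$,
\[
(b,r',k_j)=\begin{cases}(a,\ r,\ j)&\text{if $a$ is even},\\ (4,\ \lceil r/2\rceil,\ 2j-1)&\text{if $a=1$}.\end{cases}
\]
In both cases $e_{k_j}=j+b\binom j2$. We write $\binom{r'}j_Q$ for the Gaussian binomial coefficient, where $Q=z^b$.

Part (1) of the next lemma is contained in the work of Braden--Grinberg~\cite{BG}, Perlman--Raicu~\cite{PR} and L\H{o}rincz--Yang~\cite{LY}. Part (2), for matrices, is in L\H{o}rincz--Raicu~\cite{LR}, whose argument with invariant forms we follow. We include a proof which covers all cases at once.

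\begin{lemma}\label{lem:local}
\begin{enumerate}
\item On the graded nearby cycles of $\Det_r$, the Jordan blocks of size $j$ with eigenvalue $1$ are generated by one Tate twist of $\mathrm{IC}(\hat Z_{k_j})$, for $1\le j\le r'$. If $a$ is even, there is no other eigenvalue. If $a=1$, the only other eigenvalue is $-1$. Its blocks of size $j$, for $2\le2j\le r$, are generated by one Tate twist of the intersection complex of $\hat Z_{2j}$ with coefficients in the rank one local system of $\sqrt\mu$.
\item For $0\le j\le r'$, the groups $\IH^i(\hat Z_{k_j})$ are of Tate type, and
\[
\sum_i\dim\IH^i(\hat Z_{k_j})\,z^i=\binom{r'}j_Q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The open set $O=\{\Det_r\neq0\}$ is a symmetric space $\Gamma/K$ of a connected reductive group. It is $GL_r/O_r$, $(GL_r\times GL_r)/GL_r$ or $GL_{2r}/Sp_{2r}$ for $a=1,2,4$. For $a=8$ it is $\CC^*$, $\CC^*SO_{10}/SO_9$ or $\CC^*E_6/F_4$. In all cases $\rk\Gamma-\rk K=r'$.

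The ring $\HH^*(O)$ is an exterior algebra on classes of degrees $1+bi$, for $0\le i<r'$, which pull back to nonzero primitive classes of $\Gamma$ \cite{MT}. By \cite[9.1.5]{Del}, a primitive class of a reductive group is of Tate type, and its weight exceeds its degree by one.

(1) By (S2), multiplying a function by a unit $\mu$ leaves $\Gr^W\Psi_1$ unchanged and twists $\Gr^W\Psi_{-1}$ by $\sqrt\mu$. By \eqref{eq:schur} and induction on $r$, it suffices to find the constituents of $u_*\mathcal K_\lambda[e_r]$ supported at the origin, with their weights.

The underlying $\mathcal D$-module is $\CC[O]\Det_r^{\,\alpha}$, where $\alpha$ modulo $\ZZ$ corresponds to $\lambda$. Its invariants under the derived group of $\Gamma$ are spanned by the powers $\Det_r^{\,\alpha+i}$, $i\in\ZZ$. The simple module supported at the origin contains an invariant vector of degree $-e_r$ for the Euler field. So it occurs at most once, and only if $\alpha\equiv-e_r/r$ modulo $\ZZ$. This means $\lambda=-1$ if $a=1$ and $r$ is even, and $\lambda=1$ otherwise.

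The largest quotient of $u_*\mathcal K_\lambda[e_r]$ supported at the origin is its stalk cohomology in degree $0$. By homogeneity, this is $\HH^{e_r}(O,\mathcal K_\lambda)$. Now $\Gamma/K^\circ$ is $O$ if $a$ is even, and is the double cover given by $\sqrt{\Det_r}$ if $a=1$. The top cohomology of a connected reductive group is a line whose weight is the dimension plus the rank. The fibration $\Gamma\to\Gamma/K^\circ$ shows that $\HH^{e_r}(\Gamma/K^\circ)$ is a line of weight $e_r+r'$. So the constituent occurs, and by (S2) it generates a block of size $r'$.

(2) The cohomology of an equivariant $\mathcal D$-module on $J_r$ is computed by the $\Gamma$-invariant part of its de Rham complex, and taking invariants is exact. Invariant forms on a symmetric space are closed. So the invariant de Rham complex of $\CC[O]$ has zero differential, and the same is true for its subquotients. Hence the weight spectral sequence of $u_*\QQ_O[e_r]$ degenerates at $E_1$.

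The group $\HH^i(J_r,\Gr^W_{e_r+j}u_*\QQ_O[e_r])$ is both a direct image and a stalk at the origin of a pure module. It is therefore pure of weight $e_r+j+i$. So it is the part of $\HH^{e_r+i}(O)$ spanned by products of $j$ generators. These products have Poincar\'e polynomial $z^{e_{k_j}}\binom{r'}j_Q$. By (1), the same group is a Tate twist of $\IH^{e_r+i-e_{k_j}}(\hat Z_{k_j})$.
\end{proof}

\subsection{Main statement}
Let $\PP^n\subset\PP(J_r)$ be a linear subspace transversal to the rank strata, and let $F$ be the restriction of $\Det_r$. Let $B=\{G=0\}\subset\PP^n$ be smooth of degree $r$ and transversal to the induced strata. Put $Z_k=\PP(\hat Z_k)\cap\PP^n$ and $V_k=Z_k\cap B$. Define
\begin{align*}
\IH_{\van}(Z_k)&=\coker\bigl(\IH^{\dim Z_k}(\PP(\hat Z_k))\to\IH^{\dim Z_k}(Z_k)\bigr),\\
\IH_{\van}(V_k)&=\coker\bigl(\IH^{\dim V_k}(Z_k)\to\IH^{\dim V_k}(V_k)\bigr).
\end{align*}
These are zero for empty varieties. Let $\tau_\ell$ be the coefficient of $z^{n-\ell}$ in
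\[
Q^{\binom{\ell+1}2}\binom{r'-1}\ell_Q .
\]
If $a=1$, let $\mathcal L_\ell$ be the rank one local system of $\sqrt{\mu G}$ on $Z_{2\ell}\setminus(Z_{2\ell+1}\cup B)$. Here $\mu$ is a nonvanishing principal minor of size $r-2\ell$, so $\mu G$ has even degree.

\begin{theorem}\label{thm:det}
For the pencil $F+tG$, the part of $\Gr^W\Hprim$ with eigenvalue $1$ is
\[
\bigoplus_{\ell\geq1}\Bigl(\IH_{\van}(V_{k_{\ell+1}})\{\ell\}\oplus\IH_{\van}(Z_{k_\ell})\{\ell\}\oplus\QQ^{\tau_\ell}\{\ell\}\Bigr).
\]
If $a$ is even, the monodromy is unipotent. If $a=1$, the only other possible eigenvalue is $-1$, and the corresponding part is
\[
\bigoplus_{\ell\geq1}\IH^{\dim Z_{2\ell}}(Z_{2\ell}\setminus B,\mathcal L_\ell)\{\ell\}.
\]
\end{theorem}

\begin{proof}
By transversality, \eqref{eq:schur} holds on $\PP^n$, with $y$ still smooth. So Lemma~\ref{lem:local}(1) describes the nearby cycles of $f=-F/G$. This gives the assertions on eigenvalues. It also shows that $M_j$ is a Tate twist of $\mathrm{IC}(Z_{k_j})$. The first term in Proposition~\ref{prop:general} is thus a twist of $\IH_{\van}(V_{k_{\ell+1}})$.

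The term $P^{j-\ell}(M_j)$ is a twist of the primitive intersection cohomology of $Z_{k_j}$ in degree $n-\ell-b\binom j2$. By the weak Lefschetz theorem, this agrees with the primitive intersection cohomology of $\PP(\hat Z_{k_j})$ in that degree, except for an extra summand $\IH_{\van}(Z_{k_\ell})$ when $j=\ell$. The primitive intersection cohomology of a projective variety is the intersection cohomology of its affine cone. By Lemma~\ref{lem:local}(2), the remaining terms are of Tate type, and their alternating sum has rank equal to the coefficient of $z^{n-\ell}$ in
\[
\sum_{j=0}^\ell(-1)^{\ell-j}Q^{\binom j2}\binom{r'}j_Q=Q^{\binom{\ell+1}2}\binom{r'-1}\ell_Q .
\]
The sum telescopes because $\binom{r'}j_Q=Q^j\binom{r'-1}j_Q+\binom{r'-1}{j-1}_Q$. This proves the first formula.

Let $a=1$. By \eqref{eq:van}, the part of the limit cohomology with eigenvalue $-1$ is $\HH^*_c(U,\Psi_{-1})$, where $\Psi=\psi_f\QQ_U[m]$. By Lemma~\ref{lem:local}(1), the blocks of size $\ell$ in $\Psi_{-1}$ are generated by a twist of $\mathrm{IC}(Z_{2\ell}\setminus B,\mathcal L_\ell)$.

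Near $B$, this complex is an exterior product with the local system of monodromy $-1$ in the coordinate $G$. So its cohomology agrees with its compactly supported cohomology, and is therefore pure. As $U$ is affine, Artin vanishing shows that it is concentrated in the middle degree. The second formula follows from \eqref{eq:blocks}.
\end{proof}

\begin{corollary}\label{cor:det}
Let $a$ be even, $r\geq3$ and $\PP^n=\PP(J_r)$. Then
\[
\Gr^W\Hprim\cong\QQ\{r-1\}\oplus\bigoplus_{k=2}^{r-1}\IH_{\van}(V_k)\{k-1\}.
\]
In particular $N^{r-1}=0$ for a transversal pencil. For every smoothing of $X_0$, we have $N^{r-2}\neq0$.
\end{corollary}

\begin{proof}
The groups $\IH_{\van}(Z_k)$ vanish by definition. The polynomial defining $\tau_\ell$ is zero for $\ell\geq r$. For $\ell\le r-1$ it has degree at most $a\binom r2$ in $z$, while $n-\ell=a\binom r2+r-1-\ell$. Hence $\tau_{r-1}=1$, and the other $\tau_\ell$ vanish. This gives the formula.

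For our pencil, $\HH^{m-1}(X_0,\varphi_t\QQ_\XX)=\HH^{-1}_c(U,\Phi)=0$ by Artin vanishing. So $\mathrm{sp}$ is injective on $\HH^m(X_0)$, as observed in \cite{MPT}. As in Lemma~\ref{lem:flat}(1), it is then injective for every smoothing.

The $\CC^*$-bundle $O\to\PP^n\setminus X_0$ gives $\HH^{n+1}(O)=\HH^n(\PP^n\setminus X_0)(-1)$. This is a line of weight $n+1+r$. By duality, $\HH^n_c(\PP^n\setminus X_0)$ is a line of weight $m-r+2$. It maps to zero in $\HH^n(\PP^n)$ for reasons of weight, so it is a quotient of $\HH^m(X_0)$. Hence $\Gr^W_{m-r+2}\Hlim\neq0$ for every smoothing, and $N^{r-2}\ne0$.
\end{proof}

\begin{example}
For $r=3$, Corollary~\ref{cor:det} gives the graded pieces found in \cite{LZ}. For $a=1$, $r=3$ and $n=5$, Theorem~\ref{thm:det} gives one Tate class with eigenvalue $1$, and the primitive cohomology of the double plane branched along the sextic $V_2$ with eigenvalue $-1$. This is the rational form of the result of Hassett and Laza.

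For the $4\times4$ determinant in $\PP^{15}$, the variety $V_3$ is a divisor of bidegree $(4,4)$ in $\PP^3\times\PP^3$, and $V_2$ is a singular tenfold. The primitive limit has one Jordan block of size $3$. Its blocks of size $2$ are given by $\HH^5(V_3)$, and its blocks of size $1$ by $\IH_{\van}(V_2)$. The corresponding count of dimensions is
\[
10761681=3+2\cdot28620+10704438 .
\]
\end{example}

\end{document}
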